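\documentclass{siamltex}
\usepackage{amsmath,amsfonts,bm,algorithm}
\def\T{{\rm T}}
\def\fl{\mathop{\rm fl}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\sign{\mathop{\rm sign}\nolimits}
\def\vec#1{{\bm #1}}

\title{An Unconditionally Stable Spectral Transformation for the Dense
  Symmetric Semidefinite Generalized Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  M.~Stewart proved a mixed forward/backward error bound for a
  shift-and-invert method for the dense problem
  $A\vec v=\lambda B\vec v$, with $A$ symmetric and $B$ positive
  semidefinite. That bound is conditional on the shift, and the
  accompanying residual bounds deteriorate away from the shift. We
  extend the method so as to remove the forward error, the condition,
  and the deterioration. The new algorithm is deterministic, takes
  $O(n^3)$ operations, and uses only working precision. For every
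  input, all the computed eigenvalues are the exact eigenvalues of one
  symmetric definite pair whose distance from $(A,B)$ is at most a
  polynomial in $n$ times the unit roundoff. Every computed eigenvector
  has a small residual, and it agrees to working accuracy with an exact
  eigenvector of that same pair, apart from components that $A$ and $B$
  both nearly annihilate. No condition number, eigenvalue gap, or
  Crawford number enters these bounds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $A$ and $B$ be real symmetric $n\times n$ matrices, with $B$
positive semidefinite. We want all the solutions of
\begin{equation}
  \label{eq:gep}
  A\vec v=\lambda B\vec v,\qquad \vec v\neq\vec 0.
\end{equation}
When $B=I$, standard algorithms return the exact eigenvalues of a
single symmetric matrix near $A$, together with vectors near its exact
eigenvectors. This paper gives a guarantee of the same kind for
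\eqref{eq:gep}, at a cost of $O(n^3)$ operations. The matrix $B$ may be
singular, and it may share null vectors with $A$.

We write $\|\cdot\|$ for the 2-norm, $u$ for the unit roundoff, and
$\preceq$ for the semidefinite order. For symmetric $S$ we put
$|S|=(S^2)^{1/2}$. Nonzero $A$ and $B$ can be scaled exactly, by powers
of two, so that both norms lie in $[1/(4\sqrt n),1]$. We therefore
assume that $\|A\|,\|B\|\le1$ and state absolute error bounds.

The usual method \cite{wilk} reduces \eqref{eq:gep} to an ordinary
eigenvalue problem by means of a Cholesky factor of $B$. Its backward
error can grow with the condition number of $B$. Pivoting and Jacobi's
method often help, though the resulting bounds still contain
data-dependent factors \cite{dht}. The $QZ$ algorithm \cite{qz} has
backward errors that need not be symmetric, so it can return complex
eigenvalues. The method of Fix and Heiberger \cite{fh} depends on rank
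decisions. Chandrasekaran's deflation method \cite{chand} has
unconditional residual bounds, but it may have to recompute an
eigenvalue decomposition when a residual test fails, and the number of
recomputations is uncertain; see the account in \cite[\S1]{stewart}.
The randomized method of Demmel, Dumitriu, and Schneider \cite{dds} can
exploit fast matrix multiplication, but takes a lower bound on the
Crawford number as input. Finally, one can add a small multiple of $I$
to $B$ and run the usual method with unit roundoff $u^2$, which
correctly rounded arithmetic can simulate \cite{dekker}. We use no such
device, and our analysis allows arbitrary rounding errors of relative
size at most $u$.

Our starting point is the work of Stewart \cite{stewart}, who adapted
the spectral transformation of Ericsson and Ruhe \cite{er} to dense
matrices. Given a shift $\sigma$, his algorithm factors
$A-\sigma B=C_aJC_a^\T$, where $J$ is a diagonal matrix of signs, and
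$B=C_bC_b^\T$. It then forms $X=C_a^{-1}C_b$ and diagonalizes
$W=X^\T JX$. His main result \cite[Theorem 3.1]{stewart} says that the
computed eigenvalue matrix $\Theta$ satisfies
\begin{equation}
  \label{eq:mixed}
  \tilde C_b^\T(\tilde A-\sigma\tilde B)^{-1}\tilde C_b
  =\tilde U(\Theta+G)\tilde U^\T,\qquad \tilde B=\tilde C_b\tilde C_b^\T,
\end{equation}
with $\tilde U$ orthogonal and $G$ a forward error. The bounds on
$\tilde A-A$, $\tilde B-B$, and $G$ grow with $\|X\|$, which is not
controlled even when $\sigma$ is far from the spectrum. Because of $G$,
the backward error obtained for an eigenvalue depends on that
eigenvalue. The residual bounds for eigenvectors contain the further
factor $|1-\lambda_i/\sigma|$ \cite[Theorem 5.2]{stewart}.

We add steps before and after the diagonalization of $W$ and obtain
\eqref{eq:mixed} with $G=0$ and with no hypothesis on the data. All
residuals are then small as well. We know of no earlier $O(n^3)$
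algorithm with these guarantees in this model of arithmetic. The
algorithm is derived in \S\ref{sec:alg}, and the main theorem is in
\S\ref{sec:errors}. Consequences for eigenvalues and eigenvectors
follow in \S\ref{sec:values} and \S\ref{sec:vectors}. The limits of the
result are set out in \S\ref{sec:summary}.

\section{Derivation of the Algorithm}
\label{sec:alg}

Suppose for now that $B$ is positive definite and that arithmetic is
exact. Let $M=A-\sigma B=C_aJC_a^\T$ be nonsingular, with
$J=\diag(I_{n_+},-I_{n_-})$, and let $P=C_a^{-1}BC_a^{-\T}$. If
\begin{equation}
  \label{eq:core}
  YY^\T=P,\qquad Y^\T JY=\Theta\quad\mbox{is diagonal},
\end{equation}
then $V=C_a^{-\T}Y^{-\T}=C_a^{-\T}JY\Theta^{-1}$ satisfies
$V^\T BV=I$ and $V^\T AV=\sigma I+\Theta^{-1}$. Stewart's algorithm
takes $Y=XU$, where $U$ is the eigenvector matrix of $W$.

The first task is to keep both $C_a$ and $X$ bounded. A shift away from
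the spectrum bounds $W$, but cancellation in $X^\T JX$ can leave $X$
large. This is the factor $\mu$ in \cite[Lemma 2.2]{stewart}. A
suitable choice of $C_a$ eliminates it.

\begin{lemma}
  \label{lm:balance}
  Let $M$ be symmetric and nonsingular, $B=C_bC_b^\T$, and
  $W=C_b^\T M^{-1}C_b$. Let $B+M^2=LL^\T$ with $L$ square. Then
  \begin{equation}
    \label{eq:Lbounds}
    \|L^{-1}M\|\le1,\qquad
    \|L^\T M^{-1}L\|\le\kappa:=\max(\|W\|,\|M\|)+\|B\|^{1/2}.
  \end{equation}
  If $L^{-1}ML^{-\T}=UDU^\T$ is an eigenvalue decomposition, then
  $C_a=LU|D|^{1/2}$ satisfies
  \[
    M=C_a\sign(D)C_a^\T,\qquad \|C_a\|^2\le\|L\|,\qquad
    \|C_a^{-1}C_b\|^2\le\kappa .
  \]
\end{lemma}
\begin{proof}
  The matrix $L^{-1}[C_b\;\;M]$ has orthonormal rows. Hence
  $\|L^{-1}M\|\le1$ and $\|L^{-1}C_b\|\le1$, and $L^\T M^{-1}L$ has the
  same norm as
  \[
    [C_b\;\;M]^\T M^{-1}[C_b\;\;M]=
    \begin{bmatrix}W&C_b^\T\\C_b&M\end{bmatrix}.
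  \]
  This proves \eqref{eq:Lbounds} and gives
  $\|C_a^{-1}C_b\|^2\le\|D^{-1}\|\le\kappa$. With $M'=L^{-1}ML^{-\T}$
  and $\|\vec x\|=1$,
  \[
    \|C_a^\T\vec x\|^2=(L^\T\vec x)^\T|M'|L^\T\vec x
    \le\|L\|\,\|M'L^\T\vec x\|=\|L\|\,\|L^{-1}M\vec x\|\le\|L\|.
  \]
\end{proof}

To use the lemma in floating point, we first add $2\tau I$ to $B$, where
$\tau$ is a polynomial multiple of $u$. The usual method then has
absolute errors of order $u/\tau$. These are far above roundoff level,
but they are small enough to let us choose a shift and find a rough
$C_a$. The rough factor serves only as a preconditioner for a second,
backward stable, factorization.

All factorizations are done by one routine, $\mathrm{Factor}(S)$. It
computes $S=Q\diag(\mu_i)Q^\T$ with the $\mu_i$ in nonincreasing order.
It returns $R=QD$, where $D=\diag(|\mu_i|^{1/2})$, and when needed
$J=\diag(\sign\mu_i)$. We evaluate $R^{-1}S'R^{-\T}$ as
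$D^{-1}(Q^\T S'Q)D^{-1}$, and $R^{-\T}\vec x$ as $Q(D^{-1}\vec x)$.

\begin{algorithm}
\caption{$\mathrm{Reduce}(A,B,\tau)$}
\label{alg:reduce}
\begin{enumerate}
\item Set $B_0\gets B+2\tau I$ and $R_b\gets\mathrm{Factor}(B_0)$.
  Compute the eigenvalues of $R_b^{-1}AR_b^{-\T}$.
\item Among the points $-1-j/n$, $0\le j\le n$, let $\sigma$ be one
  farthest from these eigenvalues. Set $M\gets A-\sigma B_0$.
\item Set $R_0\gets\mathrm{Factor}(B_0+M^2)$,
  $R'\gets\mathrm{Factor}(R_0^{-1}MR_0^{-\T})$, and $C\gets R_0R'$.
\item Set $R_1\gets\mathrm{Factor}(CC^\T)$,
  $M_1\gets R_1^{-1}MR_1^{-\T}$, and $B_1\gets R_1^{-1}B_0R_1^{-\T}$.
\item Set $(R_2,J)\gets\mathrm{Factor}(M_1)$ and
  $P\gets R_2^{-1}B_1R_2^{-\T}$.
\item Return $\sigma$, $J$, $P$, and $C_a=R_1R_2$ in factored form.
\end{enumerate}
\end{algorithm}

The second task is to solve \eqref{eq:core} with a backward error in
$P$ alone. Put the positive entries of $\Theta$ first, and partition $Y$
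and $P$ conformally with $J$. For an exact solution, the matrices
$Y_{21}Y_{11}^{-1}$ and $(Y_{12}Y_{22}^{-1})^\T$ are equal. Their common
value $\Gamma$ has norm less than one, and the $(2,1)$ block of
$YY^\T=P$ reads
\begin{equation}
  \label{eq:sylv}
  \Gamma K_++K_-\Gamma=P_{21},\qquad
  K_+=Y_{11}Y_{11}^\T,\quad K_-=Y_{22}Y_{22}^\T.
\end{equation}
For a computed $Y$ the two formulas for $\Gamma$ disagree. We use
neither, and instead define $\Gamma$ by \eqref{eq:sylv}. Take a singular
value decomposition (SVD) $\Gamma=Q_-SQ_+^\T$ with square $Q_\pm$ and
nonincreasing singular values $s_k$, and put
\begin{equation}
  \label{eq:H}
  H=\begin{bmatrix}Q_+&0\\0&Q_-\end{bmatrix}
  \begin{bmatrix}I&S^\T\\S&I\end{bmatrix},\qquad
  \Omega_+=(I-S^\T S)^{1/2},\quad \Omega_-=(I-SS^\T)^{1/2}.
\end{equation}
Then $H^\T JH=\diag(\Omega_+^2,-\Omega_-^2)$ holds identically. The
matrix $\Gamma$ is the classical angular operator \cite{ai}, and
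\eqref{eq:H} is a scaled hyperbolic CS decomposition \cite{highamJ}.
The idea of splitting such a problem into two definite ones is used by
Benner, Nakatsukasa, and Penke \cite{bnp}. What we need to add is that
the splitting defined by \eqref{eq:sylv} is backward stable.

It remains to orthogonalize the columns of $\Omega_+Q_+^\T Y_{11}$ and
of $\Omega_-Q_-^\T Y_{22}$, with errors that are small in each row.
One-sided Jacobi has this property when it terminates \cite{dv}. Our
matrices have singular values of order at least $\sqrt\tau$, so a fixed
number of steps will do. Algorithm~\ref{alg:orth} combines a first-order
correction with a separate treatment of clusters, as in the refinement
methods of Ogita and Aishima \cite{oa}.

\begin{algorithm}
\caption{$\mathrm{Orthogonalize}(Z)$, for $Z$ of order $m$}
\label{alg:orth}
\begin{enumerate}
\item Compute the singular values $\rho_1\ge\dots\ge\rho_m$ of $Z$ and
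  its right singular vectors $U_1$. Set
  $Z_1=[\vec z_1,\dots,\vec z_m]\gets ZU_1$.
\item Divide the indices into consecutive groups, with a break after
  $i$ whenever $\rho_{i+1}<(1-\frac1{2m})\rho_i$.
\item For $i<j$ in different groups, set
  $\xi_{ij}=-\xi_{ji}\gets\vec z_i^\T\vec z_j/(\rho_j^2-\rho_i^2)$. Let
  all other entries of $\Xi$ be zero. Set $Z_2\gets Z_1(I+\Xi)$.
\item Multiply each group of columns of $Z_2$ by the eigenvector matrix
  of the Gram matrix of that group, and return the result.
\end{enumerate}
\end{algorithm}

\begin{algorithm}
\caption{Stable Spectral Transformation for \eqref{eq:gep}}
\label{alg:main}
\begin{enumerate}
\item Set $(\sigma,J,P,C_a)\gets\mathrm{Reduce}(A,B,\tau)$.
\item Set $X\gets\mathrm{Factor}(P)$. Compute the eigenvectors $U$ of
  $X^\T JX$, ordered by nonincreasing eigenvalue, and set $Y\gets XU$.
\item Solve \eqref{eq:sylv} as follows. Compute
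  $K_\pm=U_\pm D_\pm U_\pm^\T$, divide entry $(k,l)$ of
  $U_-^\T P_{21}U_+$ by $(D_-)_{kk}+(D_+)_{ll}$ to get $\Gamma'$, and
  set $\Gamma\gets U_-\Gamma'U_+^\T$.
\item Compute $\Gamma=Q_-SQ_+^\T$. Evaluate the diagonal entries of
  $\Omega_\pm$ as $((1-s_k)(1+s_k))^{1/2}$, with $s_k=0$ for
  $k>\min(n_+,n_-)$.
\item Set $Z_+\gets\Omega_+(Q_+^\T Y_{11})$,
  $Z_-\gets\Omega_-(Q_-^\T Y_{22})$, and
  $\hat Z_\pm\gets\mathrm{Orthogonalize}(Z_\pm)$.
\item Let $\theta_1,\dots,\theta_n$ be the squared column norms of
  $\hat Z_+$, followed by the negated squared column norms of
  $\hat Z_-$. Set $\lambda_i\gets\sigma+1/\theta_i$.
\item Set
  $\hat Y\gets H\diag(\Omega_+^{-1}\hat Z_+,\Omega_-^{-1}\hat Z_-)$ and
  $\vec v_i\gets R_1^{-\T}(R_2^{-\T}(J\hat{\vec y}_i/\theta_i))$.
\item Return $\Lambda=\diag(\lambda_i)$ and
  $V=[\vec v_1,\dots,\vec v_n]$.
\end{enumerate}
\end{algorithm}

The complete method is Algorithm~\ref{alg:main}. If $J=\pm I$, steps 3
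and 4 are skipped, there is only one block, and its $Q_\pm$ and
$\Omega_\pm$ are the identity. The work consists of ten symmetric
eigenvalue decompositions and three SVDs of order at most $n$, some
further eigenvalue decompositions whose orders sum to $n$, and $O(n^3)$
other operations.

We make the following standard assumptions. They concern the arithmetic
and the subroutines, and place no restriction on the data.
\begin{enumerate}
\item Each arithmetic operation and square root has relative error at
  most $u$, and there is no overflow or underflow. Products are formed
  in the conventional way, so the error in $\vec x^\T\vec y$ is at most
  $2nu\sum_k|x_ky_k|$. For a symmetric result, only one triangle is
  computed.
\item The eigensolver is backward stable, as in \cite{stewart}. For a
  fixed polynomial $q$, its output $Q,D$ on input $S$ satisfies
  \[
    \|Q-\tilde Q\|\le q(n)u,\qquad
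    \|S-\tilde QD\tilde Q^\T\|\le q(n)u\|S\|
  \]
  for some orthogonal $\tilde Q$. The SVD satisfies the analogous
  bounds. As usual, each is charged $O(n^3)$ operations.
\end{enumerate}

\section{Decomposition Errors}
\label{sec:errors}

Except in operation counts, $O(t)$ now denotes a scalar, vector, or
matrix whose norm is at most $t$ times a polynomial in $n$. That
polynomial depends only on $q$, and not on $A$, $B$, $u$, or $\tau$.
Only finitely many such polynomials occur. We can therefore choose a
polynomial $p$ last, so that the condition $p(n)u\le\tau$ makes each
term $O(u/\tau)$ smaller than any reciprocal polynomial that the
argument requires. We do this without further comment. No higher-order
terms are discarded.

Symbols from the algorithms denote computed quantities, with the
following exceptions. A factor $R$ returned by Factor denotes the exact
product $\tilde QD$, and $C_a$ is the exact product $R_1R_2$. The
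matrices $K_\pm$, $H$, and $\Omega_\pm$ are defined exactly by
\eqref{eq:sylv} and \eqref{eq:H}, using the computed $Y$ and $S$ and the
orthogonal $\tilde Q_\pm$. Errors in eigenvectors are measured in the
norm
\[
  \|\vec x\|_*=\left(\|A\vec x\|^2+\vec x^\T B\vec x
    +\tau\|\vec x\|^2\right)^{1/2}.
\]

\begin{theorem}
  \label{th:main}
  There is a polynomial $p$, depending only on $q$, with the following
  property. Let $A$ be symmetric and $B$ positive semidefinite, with
  $\|A\|,\|B\|\le1$, and let $p(n)u\le\tau\le1/4$. Then
  Algorithm~\ref{alg:main} runs to completion. There are symmetric
  $\tilde A$ and $\tilde B$ and a nonsingular $\tilde V$ such that
  \begin{gather}
    \tilde A=A+O(u),\qquad \tilde B=B+2\tau I+O(u)\succeq B+\tau I,
    \label{eq:back}\\
    \tilde V^\T\tilde A\tilde V=\Lambda,\qquad
    \tilde V^\T\tilde B\tilde V=I,\label{eq:exact}\\
    \|\vec v_i-\tilde{\vec v}_i\|_*=O(u)\|\vec v_i\|,\qquad
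    i=1,\dots,n.\label{eq:vec}
  \end{gather}
  Moreover, $\tilde C_b=\tilde V^{-\T}$ satisfies
  $\tilde C_b=C_a\hat Y+O(u)$ and
  \[
    \tilde C_b^\T(\tilde A-\sigma\tilde B)^{-1}\tilde C_b
    =(\Lambda-\sigma I)^{-1},\qquad \tilde B=\tilde C_b\tilde C_b^\T .
  \]
\end{theorem}

The last display is \eqref{eq:mixed} with $G=0$ and with $\tilde U$
absorbed into $\tilde C_b$. The proof rests on four lemmas, which are
proved in Appendix~\ref{sec:proofs}. In all of them
$p(n)u\le\tau\le1/4$.

\begin{lemma}
  \label{lm:factor}
  The output of $\mathrm{Factor}(S)$ satisfies $RJR^\T=S+O(u)\|S\|$. If
  $R$ is nonsingular and $S'$ is symmetric, then
  \begin{align*}
    \fl(R^{-1}S'R^{-\T})&=R^{-1}\big(S'+O(u)\|S'\|\big)R^{-\T},\\
    \fl(R^{-\T}\vec x)&=R^{-\T}\vec x+O(u)\|R^{-\T}\vec x\|.
  \end{align*}
\end{lemma}

\begin{lemma}
  \label{lm:reduce}
  For $A$ and $B$ as in Theorem~\ref{th:main},
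  Algorithm~\ref{alg:reduce} runs to completion, and
  \[
    C_aJC_a^\T=A-\sigma B_0+O(u),\qquad C_aPC_a^\T=B_0+O(u).
  \]
  Furthermore $C_a=O(1)$, the matrix $P$ is positive definite with
  $P=O(1)$ and $P^{-1}=O(1/\tau)$, and the singular values of $R_2$ lie
  in $[1/2,2]$.
\end{lemma}

\begin{lemma}
  \label{lm:split}
  Let $Y=O(1)$ and $Y^{-1}=O(\tau^{-1/2})$. Suppose that
  $Y^\T JY=\diag(\Theta_+,-\Theta_-)+G$, where $\Theta_\pm$ are
  symmetric positive definite of orders $n_\pm$ and $G=O(u)$. Then
  $K_\pm^{-1}=O(1/\tau)$. If
  \begin{equation}
    \label{eq:sylvres}
    \Gamma K_++K_-\Gamma=(YY^\T)_{21}+\Delta,\qquad
    \Delta=O(u)(1+\|\Gamma\|),
  \end{equation}
  then $\|\Gamma\|<1$, and
  \[
    Y'=\begin{bmatrix}I&\Gamma^\T\\\Gamma&I\end{bmatrix}
    \begin{bmatrix}Y_{11}&0\\0&Y_{22}\end{bmatrix}
    \quad\mbox{satisfies}\quad Y'Y'^\T=YY^\T+O(u).
  \]
\end{lemma}

\begin{lemma}
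  \label{lm:orth}
  Let $Z$ have order $m\le n$, with $Z=O(1)$ and
  $Z^{-1}=O(\tau^{-1/2})$. Then Algorithm~\ref{alg:orth} returns
  $\hat Z=(Z+\Delta)\tilde U$, where $\tilde U$ is orthogonal and each
  row of $\Delta$ is $O(u)$ times the norm of the same row of $Z$. The
  columns of $\hat Z$ are nonzero, and
  $\hat{\vec z}_i^\T\hat{\vec z}_j
  =O(u)\|\hat{\vec z}_i\|\|\hat{\vec z}_j\|$ for $i\ne j$.
\end{lemma}

\medskip
{\em Proof of Theorem~\ref{th:main}.}
We construct an exact solution of \eqref{eq:core} for a matrix near $P$,
and then transform it back.

{\em The splitting.} By Lemmas~\ref{lm:factor} and \ref{lm:reduce},
step 2 gives
\[
  YY^\T=P+O(u),\qquad Y^\T JY=\Theta_0+O(u),
\]
where $\Theta_0$ is the computed eigenvalue matrix. Hence $Y=O(1)$ and
$Y^{-1}=O(\tau^{-1/2})$. Since $(Y^\T JY)^{-1}=O(1/\tau)$, the matrix
$\Theta_0$ has the inertia of $J$. Thus $Y$ satisfies the hypotheses of
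Lemma~\ref{lm:split}, and in particular the computed $D_\pm$ are
positive definite.

The divisions in step 3 have small relative errors, so
$\Gamma'D_++D_-\Gamma'=\tilde U_-^\T P_{21}\tilde U_++O(u)$. The exact
product $\tilde\Gamma=\tilde Q_-S\tilde Q_+^\T$ differs from
$\tilde U_-\Gamma'\tilde U_+^\T$ by $O(u)\|\Gamma'\|$. It follows that
$\tilde\Gamma$ satisfies \eqref{eq:sylvres}. By Lemma~\ref{lm:split},
every $s_k<1$. The diagonal entries of $\Omega_\pm$ are therefore
positive and nondecreasing, and they are computed with relative error
$O(u)$.

Put $L_\pm=\Omega_\pm^{-1}Z_\pm$. Then
$L_+=\tilde Q_+^\T Y_{11}+O(u)$ and $L_-=\tilde Q_-^\T Y_{22}+O(u)$. So
$Y''=H\diag(L_+,L_-)$ equals $Y'+O(u)$, with $Y'$ formed from
$\tilde\Gamma$, and
\begin{equation}
  \label{eq:Ypp}
  Y''Y''^\T=P+O(u),\qquad
  Y''^\T JY''=\diag(Z_+^\T Z_+,-Z_-^\T Z_-).
\end{equation}
If $J=\pm I$, this holds directly with $Y''=Y$. The first relation gives
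$Y''^{-1}=O(\tau^{-1/2})$, and the second then gives
$Z_\pm^{-1}=O(\tau^{-1/2})$.

{\em The definite problems.} We drop the subscript $\pm$.
Lemma~\ref{lm:orth} applies to $Z$. Its error bound is by rows, so
$\hat L=\Omega^{-1}\hat Z$ satisfies $\hat L=(L+O(u))\tilde U$. Define
$\tilde\theta_i=1/(\lambda_i-\sigma)$ exactly. As
$\sigma\theta_i=O(1)$, we have $\tilde\theta_i=\theta_i(1+O(u))$.

Let $D=\diag(|\tilde\theta_i|^{1/2})$ over the indices of this block,
and let $N=\hat ZD^{-1}$. Then $N^\T N=I+O(u)$. Since $N$ is square,
also $NN^\T=I+O(u)$. Write $NN^\T=TT^\T$ with $T$ the lower triangular
Cholesky factor. The Cholesky factor of $I+O(u)$ is $I+O(u)$
\cite[Theorem 10.8]{higham}, so $T^{-1}=I+O(u)$. Define
\[
  \tilde L=\Omega^{-1}T^{-1}\hat Z=(\Omega^{-1}T^{-1}\Omega)\hat L .
\]
Because $T^{-1}N$ is orthogonal, $\tilde L^\T\Omega^2\tilde L=D^2$
exactly. Entry $(k,l)$ of $\Omega^{-1}T^{-1}\Omega$ is
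$(T^{-1})_{kl}\Omega_{ll}/\Omega_{kk}$. It vanishes for $l>k$, and
$\Omega_{ll}\le\Omega_{kk}$ for $l\le k$. Hence
\begin{equation}
  \label{eq:Ltilde}
  \tilde L=(I+O(u))\hat L,\qquad \tilde L\tilde L^\T=LL^\T+O(u).
\end{equation}

{\em The nearby pair.} Let $\tilde Y=H\diag(\tilde L_+,\tilde L_-)$ and
$\tilde P=\tilde Y\tilde Y^\T$. By \eqref{eq:Ypp} and \eqref{eq:Ltilde},
\[
  \tilde P=P+O(u),\qquad
  \tilde Y^\T J\tilde Y=\diag(\tilde\theta_i)=(\Lambda-\sigma I)^{-1}.
\]
Define
\begin{equation}
  \label{eq:pair}
  \tilde B=C_a\tilde PC_a^\T,\qquad
  \tilde A=C_aJC_a^\T+\sigma\tilde B,\qquad
  \tilde V=C_a^{-\T}\tilde Y^{-\T}.
\end{equation}
Then \eqref{eq:exact} holds exactly, and Lemma~\ref{lm:reduce} gives
\eqref{eq:back}.

{\em The computed vectors.} Column $i$ of $\tilde Y$ is $H$ times a
vector supported in a single block, and $H$ does not shorten such
vectors. By \eqref{eq:Ltilde}, step 7 therefore gives
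$\hat{\vec y}_i=\tilde{\vec y}_i+O(u)\|\tilde{\vec y}_i\|$. The claims
about $\tilde C_b=C_a\tilde Y$ follow. The columns of $\tilde Y^{-\T}$
are
$\vec w_i=J\tilde{\vec y}_i/\tilde\theta_i=C_a^\T\tilde{\vec v}_i$.
Since $R_2$ is well conditioned, Lemma~\ref{lm:factor} yields
\begin{equation}
  \label{eq:ef}
  \vec v_i=C_a^{-\T}(\vec w_i+\vec e_i)+\vec f_i,\qquad
  \vec e_i=O(u)\|\vec w_i\|,\qquad \vec f_i=O(u)\|\vec v_i\|.
\end{equation}
The relations $B+\tau I\preceq C_a\tilde PC_a^\T$ and
$A=C_a(J+\sigma\tilde P)C_a^\T+O(u)$ imply that
$\|\vec x\|_*=O(1)\|C_a^\T\vec x\|$ for all $\vec x$. Hence
\[
  \sqrt\tau\,\|\vec v_i-\tilde{\vec v}_i\|\le
  \|\vec v_i-\tilde{\vec v}_i\|_*
  =O(u)\big(\|\vec v_i\|+\|\tilde{\vec v}_i\|\big).
\]
This shows first that
\begin{equation}
  \label{eq:compare}
  \|\vec v_i\|/2\le\|\tilde{\vec v}_i\|\le2\|\vec v_i\|,
\end{equation}
and then that \eqref{eq:vec} holds.
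\endproof

\section{Eigenvalue Stability}
\label{sec:values}

Taking $\tau$ near $p(n)u$ and undoing the scaling gives the following.

\begin{corollary}
  \label{co:values}
  Let $A\ne0$ be symmetric, let $B\ne0$ be positive semidefinite, and
  let $p(n)u\le1/4$. The $n$ computed eigenvalues are, with
  multiplicity, the exact eigenvalues of one symmetric pair
  $(A+E,B+F)$, where $B+F$ is positive definite and
  \[
    E=O(u)\|A\|,\qquad F=O(p(n)u)\|B\|.
  \]
\end{corollary}

Perturbation theory for definite pairs \cite[Chapter VI]{ss} can thus be
applied to the whole computed spectrum at once. If $B$ is singular,
infinite eigenvalues are represented by finite eigenvalues of the nearby
pair.

A conclusion of this kind does not follow from residual bounds, even
when the vectors are exactly $B$-orthogonal. Let $c=\sqrt u$, and
consider
\[
  A=B=\diag(1,c^2),\qquad \lambda_1=\lambda_2=1+c,\qquad
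  \vec v_{1,2}=(\pm c,1)^\T .
\]
Both residuals have norm less than $2u$, and $\vec v_1^\T B\vec v_2=0$.
However, a symmetric pair with $B+F$ positive definite and the double
eigenvalue $1+c$ must have $A+E=(1+c)(B+F)$. Comparing the $(1,1)$
entries gives $\max(\|E\|,\|F\|)\ge\sqrt u/3$.

\section{Computed Eigenvectors}
\label{sec:vectors}

The bound \eqref{eq:vec} controls all the residuals, with no dependence
on the distance from $\lambda_i$ to the shift. It also shows that the
computed vectors form a basis that diagonalizes both matrices.

\begin{theorem}
  \label{th:res}
  Under the hypotheses of Theorem~\ref{th:main}, for all $i$ and $j$,
  \begin{align*}
    (A-\lambda_iB)\vec v_i&=O(\tau)(1+|\lambda_i|)\|\vec v_i\|,\\
    \vec v_i^\T\tilde A\vec v_j
    &=\lambda_i\delta_{ij}+O(u)\|\vec v_i\|\|\vec v_j\|,\\
    \vec v_i^\T\tilde B\vec v_j
    &=\delta_{ij}+O(u)(\|\vec v_i\|+\|\vec v_j\|).
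  \end{align*}
  The matrix $V$ is nonsingular, and for $i\neq j$ both
  $\vec v_i^\T A\vec v_j$ and $\vec v_i^\T B\vec v_j$ are
  $O(\tau)\|\vec v_i\|\|\vec v_j\|$.
\end{theorem}
\begin{proof}
  Let $\vec d_i=\vec v_i-\tilde{\vec v}_i$. By \eqref{eq:back} and
  \eqref{eq:vec}, both $\tilde A\vec d_i$ and $\tilde B^{1/2}\vec d_i$
  are $O(u)\|\vec v_i\|$. The first bound follows from
  $(\tilde A-\lambda_i\tilde B)\vec v_i
  =(\tilde A-\lambda_i\tilde B)\vec d_i$ and \eqref{eq:back}.

  Since $\tau I\preceq\tilde B\preceq2I$, equations \eqref{eq:exact} and
  \eqref{eq:compare} give $1/4\le\|\vec v_i\|\le2\tau^{-1/2}$. Hence
  $\|\tilde B^{1/2}\vec v_i\|\le2$. The next two bounds follow by taking
  $S=\tilde A$ and $S=\tilde B$ in
  \[
    \vec v_i^\T S\vec v_j-\tilde{\vec v}_i^\T S\tilde{\vec v}_j
    =\vec d_i^\T S\tilde{\vec v}_j+\vec v_i^\T S\vec d_j .
  \]
  In particular $V^\T\tilde BV=I+O(u/\sqrt\tau)$, so $V$ is
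  nonsingular. The last claim follows from \eqref{eq:back} and
  $\|\vec v_i\|\ge1/4$.
\end{proof}

The norm $\|\cdot\|_*$ is weaker than the Euclidean norm only along
vectors that $A$ and $B$ both nearly annihilate. When $A$ is also
semidefinite, as for a stiffness matrix, this qualification can be
removed.

\begin{theorem}
  \label{th:euclid}
  Under the hypotheses of Theorem~\ref{th:main}, let
  $\nu^2=\lambda_{\min}(A^2+B)+\tau$. Then
  \[
    \vec v_i-\tilde{\vec v}_i=O(u/\nu)\|\vec v_i\|.
  \]
  If $A$ is positive semidefinite, then $\tilde A$, $\tilde B$, and
  $\tilde V$ can be chosen so that \eqref{eq:back} and \eqref{eq:exact}
  hold and $\vec v_i-\tilde{\vec v}_i=O(u)\|\vec v_i\|$ for all $i$.
\end{theorem}
\begin{proof}
  The first claim follows from $\nu\|\vec x\|\le\|\vec x\|_*$. If
  $A\succeq0$, then $A-\sigma B_0\succeq\tau I/2$, and
  Lemma~\ref{lm:reduce} forces $J=I$. The vectors $\vec w_i$ in
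  \eqref{eq:ef} are then orthogonal. Thus
  $\Phi=\sum_i\vec e_i\vec w_i^\T/\|\vec w_i\|^2$ is $O(u)$ and satisfies
  $\Phi\vec w_i=\vec e_i$. Replace $C_a$ in \eqref{eq:pair} by
  $C_a(I+\Phi)^{-\T}=C_a+O(u)$. This preserves \eqref{eq:back} and
  \eqref{eq:exact}, and it gives $\vec v_i-\tilde{\vec v}_i=\vec f_i$.
\end{proof}

\section{Summary}
\label{sec:summary}

A fixed number of ordinary decompositions in working precision is enough
to solve \eqref{eq:gep} stably for every symmetric $A$ and semidefinite
$B$. The shift is chosen automatically, one symmetric perturbation
accounts for all the eigenvalues, and all the residuals are small.

The result has two limitations. First, when $A$ is indefinite and has a
nearly common null vector with $B$, we have not proved that $\vec v_i$
is within $O(u)\|\vec v_i\|$ of $\tilde{\vec v}_i$ in the Euclidean
norm. In that case Theorem~\ref{th:euclid} gives only $O(u/\nu)$, which
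is at worst $O(\sqrt u)$. The eigenvalue, residual, and orthogonality
bounds are not affected. Second, we have not optimized the polynomial
$p$ or the number of decompositions, and we report no numerical
experiments. The algorithm does several times the work of Stewart's,
and a good practical value of $\tau$ remains to be determined.

\appendix
\section{Proofs of Lemmas \ref{lm:factor}--\ref{lm:orth}}
\label{sec:proofs}

\mbox{}

{\em Proof of Lemma~\ref{lm:factor}.}
The square roots have small relative errors, so the first claim follows
from the stability of the eigensolver. Next,
$\fl(Q^\T S'Q)=\tilde Q^\T S'\tilde Q+O(u)\|S'\|$. Scaling by $D^{-1}$
introduces small relative errors in the individual entries. These can be
moved onto the entries of the unscaled matrix, where they amount to
$O(u)\|S'\|$. Finally, $D^{-1}\vec x$ is computed with small relative
errors, and multiplication by $Q$ adds an error
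$O(u)\|D^{-1}\vec x\|=O(u)\|R^{-\T}\vec x\|$.
\endproof

\medskip
{\em Proof of Lemma~\ref{lm:reduce}.}
We have $B_0\succeq\tau I$ and $R_bR_b^\T=B_0+O(u)$, so
$\|R_b^{-1}\|^2\le2/\tau$. The numbers computed in step 1 are therefore
the eigenvalues of a symmetric matrix $R_b^{-1}AR_b^{-\T}+O(u/\tau)$.
Each lies at distance less than $1/(2n)$ from at most one of the $n+1$
candidate shifts. Allowing for rounding, $\sigma$ is at distance at
least $1/(3n)$ from all of them. Hence
\[
  R_b^{-1}MR_b^{-\T}=R_b^{-1}AR_b^{-\T}-\sigma I+O(u/\tau)
\]
has all its singular values at least $1/(4n)$. Since
$B_0\preceq2R_bR_b^\T$, it follows that
$\|B_0^{1/2}M^{-1}B_0^{1/2}\|\le8n$.

In step 3, $R_0R_0^\T=B_0+M^2+O(u)$ lies between $\frac12(B_0+M^2)$ and
$2(B_0+M^2)$. Put $M'=R_0^{-1}MR_0^{-\T}$. Applying \eqref{eq:Lbounds}
to $B_0$ and $M$ gives
\[
  M'^{-1}=O(1),\qquad M'R_0^\T=R_0^{-1}M=O(1),
\]
and we also have $M'=O(1/\tau)$. Let $J'$ be the sign matrix belonging
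to $R'$. By Lemma~\ref{lm:factor},
\[
  M'':=R'J'R'^\T=M'+O(u/\tau),\qquad R'R'^\T=|M''|.
\]
Thus $R'^{-1}=O(1)$, $R'=O(\tau^{-1/2})$, and $M''R_0^\T=O(1)$.

Let $C_0$ be the exact product $R_0R'$. As in Lemma~\ref{lm:balance},
$\|C_0\|^2\le\|R_0\|\,\|M''R_0^\T\|=O(1)$. Also
\[
  C_0^{-1}MC_0^{-\T}=J'+O(u/\tau),\qquad
  C_0^{-1}B_0C_0^{-\T}\preceq2R'^{-1}R'^{-\T}=O(1).
\]
The second relation implies $C_0^{-1}=O(\tau^{-1/2})$. The computed
product is therefore $C=C_0+O(u/\sqrt\tau)=C_0(I+O(u/\tau))$, and
\[
  R_1R_1^\T=CC^\T+O(u)=C_0(I+O(u/\tau))C_0^\T .
\]
So $R_1=O(1)$, and the singular values of $R_1^{-1}C_0$ are
$1+O(u/\tau)$. By Lemma~\ref{lm:factor},
\[
  R_1M_1R_1^\T=M+O(u),\qquad R_1B_1R_1^\T=B_0+O(u).
\]
Consequently $M_1$ has singular values $1+O(u/\tau)$, and $B_1=O(1)$.

In step 5, the singular values of $R_2$ therefore lie in $[1/2,2]$, and
\[
  R_2JR_2^\T=M_1+O(u),\qquad R_2PR_2^\T=B_1+O(u).
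\]
This gives $P=O(1)$. Multiplying by $R_1$ and $R_1^\T$ gives the two
identities of the lemma. The second of them shows that $P$ is positive
definite and that $P^{-1}=C_a^\T(B_0+O(u))^{-1}C_a=O(1/\tau)$.
\endproof

\medskip
{\em Proof of Lemma~\ref{lm:split}.}
Since $(Y^\T JY)^{-1}=O(1/\tau)$, we have $\Theta_\pm^{-1}=O(1/\tau)$.
The matrices
\[
  Y_{11}^\T Y_{11}-Y_{21}^\T Y_{21}=\Theta_++G_{11},\qquad
  Y_{22}^\T Y_{22}-Y_{12}^\T Y_{12}=\Theta_--G_{22}
\]
are thus positive definite with inverses $O(1/\tau)$. It follows that
$K_\pm^{-1}=O(1/\tau)$, and that
\[
  \Gamma_+=Y_{21}Y_{11}^{-1},\qquad \Gamma_-=(Y_{12}Y_{22}^{-1})^\T
\]
have norms less than one. Direct multiplication gives
\begin{gather}
  YY^\T=\begin{bmatrix}I\\\Gamma_+\end{bmatrix}K_+
  \begin{bmatrix}I\\\Gamma_+\end{bmatrix}^\T+
  \begin{bmatrix}\Gamma_-^\T\\I\end{bmatrix}K_-
  \begin{bmatrix}\Gamma_-^\T\\I\end{bmatrix}^\T,\label{eq:YY}\\
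  Y_{22}^\T(\Gamma_--\Gamma_+)Y_{11}=G_{21},\qquad
  (\Gamma-\Gamma_+)K_++K_-(\Gamma-\Gamma_-)=\Delta.\label{eq:two}
\end{gather}

Write \eqref{eq:two} in the singular vector bases of $Y_{11}$ and
$Y_{22}$, and fix an entry $(k,l)$. Let $a$ be the $l$th singular value
of $Y_{11}$ and $b$ the $k$th singular value of $Y_{22}$. Let $x$, $y$,
$g$, $r$ be the $(k,l)$ entries of $\Gamma-\Gamma_+$,
$\Gamma-\Gamma_-$, $G_{21}$, $\Delta$ in these bases. Then $ab(x-y)=g$
and $a^2x+b^2y=r$, so
\[
  a^2x=\frac{a^2r+abg}{a^2+b^2},\qquad
  b^2y=\frac{b^2r-abg}{a^2+b^2}.
\]
Both are bounded in magnitude by $|r|+|g|/2$. Hence
\begin{equation}
  \label{eq:weighted}
  \|(\Gamma-\Gamma_+)K_+\|+\|K_-(\Gamma-\Gamma_-)\|
  =O(\|\Delta\|+\|G\|).
\end{equation}
In particular $\Gamma-\Gamma_+=O(u/\tau)(1+\|\Gamma\|)$. This gives
$\|\Gamma\|\le2$, so $\Delta=O(u)$ and the right side of
\eqref{eq:weighted} is $O(u)$. Now
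\[
  \Gamma K_+\Gamma^\T-\Gamma_+K_+\Gamma_+^\T
  =(\Gamma-\Gamma_+)K_+\Gamma^\T+\Gamma_+K_+(\Gamma-\Gamma_+)^\T=O(u),
\]
and the same argument applies to $K_-$. Replacing both $\Gamma_\pm$ by
$\Gamma$ thus changes \eqref{eq:YY} by $O(u)$. This proves
$Y'Y'^\T=YY^\T+O(u)$.

It follows that $Y'$ is nonsingular. Its first factor has the eigenvalue
$1-\|\Gamma\|$, so $\|\Gamma\|\ne1$. We exclude $\|\Gamma\|>1$ by
continuity. For $0\le t\le1$, the matrix
$S_t=\diag(\Theta_+,-\Theta_-)+tG$ is nonsingular. The orthogonal
projector onto its positive invariant subspace is therefore continuous
in $t$. So there are orthogonal $U_t$, continuous in $t$, with $U_0=I$
and with $U_t^\T S_tU_t$ block diagonal, the positive definite block
coming first. The matrix $Y_t=YU_t$ satisfies
\[
  Y_t^\T JY_t=U_t^\T S_tU_t+(1-t)U_t^\T GU_t,
\]
so it meets the hypotheses of the lemma, uniformly in $t$.

Let $\Gamma_t$ solve \eqref{eq:sylvres} for $Y_t$, with $(1-t)\Delta$ in
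place of $\Delta$. The coefficient matrices are positive definite, so
$\Gamma_t$ is unique and continuous in $t$, and $\Gamma_0=\Gamma$. By
what has been proved, $\|\Gamma_t\|\ne1$ for every $t$. At $t=1$ both
error terms vanish, and \eqref{eq:weighted} shows that $\Gamma_1$ is the
matrix $\Gamma_+$ belonging to $Y_1$. Hence $\|\Gamma_1\|<1$, and
therefore $\|\Gamma_0\|<1$.
\endproof

\medskip
{\em Proof of Lemma~\ref{lm:orth}.}
The computed singular values satisfy $\rho_i=O(1)$ and
$\rho_i^{-2}=O(1/\tau)$. In particular $u\le\rho_m^2$. For some
orthogonal $\tilde Q$,
\[
  Z_1=\tilde Q\diag(\rho_i)+O(u),\qquad
  Z_1^\T Z_1=\diag(\rho_i^2)+G,\qquad g_{ij}=O(u)\max(\rho_i,\rho_j).
\]
Within a group, the $\rho_i$ differ by a factor of at most $3$. For
indices in different groups,
$|\rho_i^2-\rho_j^2|\ge\max(\rho_i,\rho_j)^2/(3m)$, so the denominators
in step 3 are computed with relative error $O(u)$. For such indices,
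\begin{equation}
  \label{eq:xi}
  \xi_{ij}=\frac{O(u)}{\max(\rho_i,\rho_j)},\qquad
  g_{ij}+(\rho_i^2-\rho_j^2)\xi_{ij}=O(u)\rho_i\rho_j .
\end{equation}

Since $\Xi$ is skew-symmetric,
$(I+\Xi)^\T(I+\Xi)=I+\Xi^\T\Xi=I+O(u^2/\tau)$. Thus $I+\Xi$ is within
$O(u)$ of an orthogonal matrix. So are the multipliers in steps 1 and 4.
Each of the three multiplications acts on a row as an exact orthogonal
transformation, the same for all rows, plus an error of $O(u)$ times the
norm of that row. This proves the first claim.

By \eqref{eq:xi}, $\|\vec z_k\|\,|\xi_{kj}|=O(u)$. Therefore
$Z_1\Xi=O(u)$, and the rounding error in column $j$ of $Z_2$ is
$O(u)\rho_j$. For $i<j$ in different groups, entry $(i,j)$ of the Gram
matrix of the exact product $Z_1(I+\Xi)$ is
\[
  g_{ij}+(\rho_i^2-\rho_j^2)\xi_{ij}
  +\sum_k(g_{ik}\xi_{kj}-\xi_{ik}g_{kj})+O(u^2).
\]
Here $g_{ik}\xi_{kj}=O(u^2)\rho_i/\rho_j$ and $\xi_{ik}g_{kj}=O(u^2)$.
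Since $u\le\rho_j^2\le\rho_i\rho_j$, the whole entry is
$O(u)\rho_i\rho_j$. The same bound then holds for the inner product of
columns $i$ and $j$ of the computed $Z_2$.

Finally, $Z_2=\tilde Q\diag(\rho_i)+O(u)$. If $\rho$ is the largest
$\rho_i$ in a group, the corresponding block of columns has singular
values in $[\rho/4,2\rho]$. Step 4 multiplies this block by an
orthogonal matrix, with error $O(u)\rho$, and leaves its Gram matrix
diagonal up to $O(u)\rho^2$. The new columns have norms at least
$\rho/5$. Their inner products with the columns of another group, whose
largest singular value is $\rho'$, remain $O(u)\rho\rho'$. This proves
the second claim.
\endproof

\end{document}
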